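\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rea}{Re}

\title[Spectra of hypercyclic rank one perturbations]
{Spectra of hypercyclic rank one perturbations of unitary operators}
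\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
A.~Baranov, V.~Kapustin and A.~Lishanskii realized every perfect Carleson set as the spectrum of a hypercyclic rank one perturbation of a unitary operator. We find all possible spectra and point spectra of such operators: the spectrum is an arbitrary nonempty closed subset of the circle, and the point spectrum is an arbitrary countable union of Carleson sets contained in it. We also determine which unitary operators without isolated eigenvalues have a hypercyclic rank one perturbation. An absolutely continuous part is never allowed, every singular measure with full support occurs as a spectral measure, and the ternary Cantor measure does not.
\end{abstract}

\maketitle

\section{Introduction}

A bounded operator $T$ on a separable Hilbert space is \emph{hypercyclic} if one of its orbits $\{T^nf\}_{n\ge0}$ is dense. By Birkhoff's theorem this means that, for any nonempty open sets $O_1,O_2$, some image $T^nO_1$ meets $O_2$. If this happens for all large $n$, then $T$ is \emph{mixing}. The general theory is presented in \cite{BM}. We will often use the elementary fact that, for hypercyclic $T$, every operator $T-\lambda$ has dense range.

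A unitary operator is never hypercyclic, but very small perturbations of it can be. Compact perturbations of the identity with this property were found by K.C.~Chan and J.H.~Shapiro \cite{CS}. S.~Shkarin \cite{Sh} obtained a hypercyclic operator $U+R$ with $U$ unitary and $R$ of rank two, and S.~Grivaux \cite{Gr} lowered the rank to one. A.~Baranov and A.~Lishanskii \cite{BL} reproved her theorem by function-theoretic methods. The result closest to ours gives control of the spectrum $\sigma$ and of the point spectrum $\sigma_p$.

\begin{theorem}[A.~Baranov, V.~Kapustin, A.~Lishanskii, \cite{BKL}]
\label{bkl}
If $E$ is a perfect Carleson subset of the unit circle, then $\sigma(U+R)=\sigma_p(U+R)=E$ for some hypercyclic rank one perturbation $U+R$ of a unitary operator.
\end{theorem}

We quote the preprint; the journal version of \cite{BKL} extends the construction to countable unions of perfect Carleson sets. The role of Carleson sets is explained by the next theorem.

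\begin{theorem}[N.G.~Makarov, \cite{Ma}]
\label{mak}
The unimodular eigenvalues of a trace class perturbation of a unitary operator on a separable Hilbert space form a countable union of Carleson sets, and every such union occurs.
\end{theorem}

Two problems are raised in \cite{BKL}: to find all point spectra of hypercyclic operators $U+R$, and to find all $U$ for which such an $R$ exists. The second one is also Problem~1 of \cite{BL}. Problems~2 and~3 there ask whether $\sigma(U)$ can be the whole circle, and whether the spectral measure of $U$ can be absolutely continuous or singular continuous.

In this paper we solve the first problem, prescribing the spectrum at the same time (Theorem~\ref{main1}). We solve the second one for all $U$ without isolated eigenvalues (Theorems~\ref{main2} and~\ref{main3}), which answers Problems~2 and~3 of \cite{BL}. The earlier constructions rest on continuous families of eigenvectors, and this forces the spectrum to be perfect. We use infinite Jordan chains instead.

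\section{Carleson sets, singular measures and the main results}

We write $\D$ for the unit disk, $\T$ for its boundary and $H^2$ for the Hardy space. A closed set $E\subset\T$ is a \emph{Carleson set} if $\log\dist(\cdot,E)\in L^1(\T)$. Equivalently, $E$ has zero length and its complementary arcs satisfy $\sum|I_j|\log(1/|I_j|)<\infty$. The empty set is counted as a Carleson set.

\begin{theorem}
\label{main1}
Let $K,F\subset\C$. There exist a unitary operator $U$ and a rank one operator $R$ such that $U+R$ is hypercyclic and
$$
\sigma(U+R)=K,\qquad \sigma_p(U+R)=F
$$
if and only if $K$ is a nonempty closed subset of $\T$ and $F\subset K$ is a countable union of Carleson sets. If $F$ is dense in $K$, then $U+R$ can be chosen mixing.
\end{theorem}

Thus the spectrum may be a single point or the whole circle, and in either case there may be no eigenvalues at all.

We turn to the unitary part. For a finite positive measure $\mu\ne0$ on $\T$, let $U_\mu$ be multiplication by the independent variable $\tau$ in $L^2(\mu)$.

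\begin{theorem}
\label{main2}
A unitary operator which has a hypercyclic rank one perturbation is unitarily equivalent to $U_\mu$ for a singular measure $\mu$.
\end{theorem}

There is one more obstruction. For a complex measure $\nu$ put
$$
\cC\nu(z)=\int\frac{d\nu(\tau)}{\tau-z},\qquad
\cH\nu(z)=\int\frac{\tau+z}{\tau-z}\,d\nu(\tau).
$$
Let $K=\supp\mu$. The zeros $\zeta_j$ of $\cH\mu$ in $\C\setminus K$ lie on $\T$, at most one in each complementary arc of $K$. Define
$$
\mathcal E(\mu)=\bigg\{\tau\in K:\ \sum_j\frac{\dist(\zeta_j,K)^2}{|\tau-\zeta_j|^2}<\infty\bigg\}.
$$

\begin{theorem}
\label{main3}
Suppose that $K=\supp\mu$ has no isolated points. The following are equivalent\textup:

{\rm (i)} $U_\mu+R$ is hypercyclic for some rank one operator $R$\textup;

{\rm (ii)} $U_\mu+R$ is mixing for rank one operators $R$ of arbitrarily small norm\textup;

{\rm (iii)} $\mu$ is singular, and $\mu(\mathcal E(\mu)\cap I)>0$ for every open arc $I$ meeting $K$.
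\end{theorem}

\begin{corollary}
\label{cor}
Let $\mu$ be singular with perfect support $K$. If $K$ is the closure of its interior \textup(for instance, $K=\T$\textup), or if the atoms of $\mu$ are dense in $K$, then $U_\mu$ has a mixing rank one perturbation. If $\mu$ is the image of the ternary Cantor measure under $x\mapsto e^{ix}$, then no rank one perturbation of $U_\mu$ is hypercyclic.
\end{corollary}

\subsection{Jordan chains}
The following criterion is known; see \cite[Chapter 2]{BM}. We include a short proof.

\begin{lemma}
\label{jordan}
Let $\{e_{\lambda,l}:\lambda\in\Lambda,\ l\ge1\}$, where $\Lambda\subset\T$, be a complete system of nonzero vectors such that $(T-\lambda)e_{\lambda,l}=e_{\lambda,l-1}$, with $e_{\lambda,0}=0$. Then for every $x$ there are vectors $a_n,b_n$ with
\begin{equation}
\label{hc}
a_n\to x,\quad T^na_n\to0,\quad b_n\to0,\quad T^nb_n\to x.
\end{equation}
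In particular, $T$ is mixing.
\end{lemma}

\begin{proof}
The vectors $x$ with this property form a closed subspace. On the span of $e_{\lambda,1},\dots,e_{\lambda,2l}$ the operator $T$ is similar to $p(t)\mapsto\lambda p(t+1)$ on polynomials of degree less than $2l$, and $e_{\lambda,l}$ becomes a polynomial of degree less than $l$. So let $x=t^j$, $j<l$. By Hermite interpolation choose $p_\pm$ such that $p_\pm-t^j$ vanishes to order $l$ at $0$ and $p_\pm$ vanishes to order $l$ at $\pm1$. Then $a_n=n^jp_+(t/n)$ and $b_n=\lambda^{-n}n^jp_-(t/n-1)$ satisfy \eqref{hc}.
\end{proof}

\section{Construction of a perturbation with prescribed spectrum}

As in \cite{BKL}, our operator will be the backward shift $S^*f=(f-f(0))/z$ on a subspace of a weighted space $L^2(w)$ on $\T$, whose norm we denote by $\|\cdot\|_w$. We first create Jordan chains at a dense subset of $K$ and then remove the unwanted eigenvalues. In this section integrals are taken with respect to normalized Lebesgue measure.

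\begin{lemma}
\label{weight}
Let $E_1,E_2,\dots$ be disjoint Carleson sets, and let $K$ be the closure of their union. There is a weight $0\le w_0\le1$ with $\log w_0\in L^1$ such that

{\rm (a)} $w_0\le C_{n,N}\dist(\cdot,E_n)^N$ for every nonempty $E_n$ and every $N$\textup;

{\rm (b)} $\int w_0(\tau)|\tau-\lambda|^{-2}=\infty$ for every $\lambda\in\T\setminus\bigcup E_n$\textup;

{\rm (c)} $w_0$ is bounded away from zero on compact subsets of $\T\setminus K$.
\end{lemma}

\begin{proof}
Since $\log\dist(\cdot,E_n)\in L^1$, there is an integrable $g_n\ge0$, locally bounded off $E_n$, such that $g_n/|\log\dist(\cdot,E_n)|\to\infty$ as the distance tends to zero. We put $w_0=\exp(-\sum g_n\mathbf 1_{O_n})$, where $O_n$ is the $\delta_n$-neighborhood of $E_n$. If $\delta_n<1/n$ and $\int_{O_n}g_n<2^{-n}$, then everything except (b) holds.

Let $v_n=\exp(-\sum_{i\le n}g_i\mathbf 1_{O_i})$. Write the open set $\T\setminus\bigcup_{i\le n}E_i$ as the union of a family $\mathcal L_n$ of closed arcs which is locally finite in this set. On each $L\in\mathcal L_n$ the function $v_n$ is bounded away from zero. Hence there is $\eta(n,L)>0$ such that
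$$
\int_{L\setminus A}v_n(\tau)|\tau-\lambda|^{-2}\ge n
\quad\text{whenever }\lambda\in L,\ |A\cap L|\le\eta(n,L).
$$
A small neighborhood of $E_m$ meets only finitely many arcs from $\bigcup_{n<m}\mathcal L_n$. So we may require inductively that $|O_m\cap L|<2^{-m}\eta(n,L)$ for all $n<m$ and $L\in\mathcal L_n$. Taking $A=\bigcup_{m>n}O_m$ we obtain (b).
\end{proof}

\subsection{Construction of the space}
Let $K$ and $F$ satisfy the conditions of Theorem~\ref{main1}. Choose an at most countable set $\Lambda'\subset K\setminus F$ such that $F\cup\Lambda'$ is dense in $K$, with $\Lambda'=\emptyset$ if $F$ is dense. Carleson sets are totally disconnected and their closed subsets are Carleson sets. Therefore $F\cup\Lambda'$ is a disjoint union of Carleson sets $E_n$, each of which either lies in $F$ or is a point of $\Lambda'$. Put $F_k=F\cap\bigcup_{n\le k}E_n$. Let $w_0$ be given by Lemma~\ref{weight}, and let $\phi$ be the outer function with $|\phi|^2=w_0$.

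If $w\ge w_0$ and $\int w\le2$, then $S^*$ acts on the Hilbert space $\{f\in L^2(w):\phi f\in H^2\}$ with norm at most $C_0=1+2/|\phi(0)|$, because $|f(0)|\le\|f\|_w/|\phi(0)|$.

Take an at most countable set $\Lambda\subset\bigcup E_n$ which is dense in each $E_n$. Let $\cR$ be the space of rational functions with poles in $\Lambda$ that vanish at infinity, and let $H_0$ be its closure in $L^2(w_0)$. The functions $z^{l-1}(1-\bar\lambda z)^{-l}$, $\lambda\in\Lambda$, $l\ge1$, span $\cR$ and form Jordan chains of $S^*$. So Lemma~\ref{jordan} applies to $S^*|_{H_0}$. Enumerate these functions as $r_0,r_1,\dots$.

Suppose that $\Lambda'\ne\emptyset$, and let $\lambda_1,\lambda_2,\dots$ run through each point of $\Lambda'$ infinitely often. We construct functions $\psi_k\in1+\cR$, weights $w_k=w_0+s_1+\dots+s_k$ comparable to $w_0$, finite sets $\cG_k\subset\C+\cR$ and numbers $n_k,\vep_k$.

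Let $k\ge0$, and let $w_k,\psi_1,\dots,\psi_k$ be known. By Lemma~\ref{jordan} there is $n_k\ge1$ such that for each of the functions $r=\psi_{j+1}\cdots\psi_kr_i$, $0\le i,j\le k$, we can choose $a,b\in\cR$ for which the functions
\begin{equation}
\label{four}
a-r,\qquad S^{*n_k}a,\qquad b,\qquad S^{*n_k}b-r
\end{equation}
have $L^2(w_k)$-norms less than $2^{-k}$. Let $\cG_k$ consist of $1$, all these $r$, all the functions \eqref{four}, and the elements of $\psi_k\cG_{k-1}$ if $k\ge1$. Choose $0<\vep_k\le\vep_{k-1}/2$ (where $\vep_{-1}=1$) such that the Taylor coefficients of all these $a,b$ satisfy
\begin{equation}
\label{eps}
\vep_kC_0^{n_k}\sum_{l<n_k}\big(|\hat a(l)|+|\hat b(l)|\big)<2^{-k}.
\end{equation}
Now let $\lambda=\lambda_{k+1}$. Take a point $t\in\T\setminus\Lambda$ close to $\lambda$, and then a very short arc $I$ around $t$. Put $\psi_{k+1}=(z-t)/(z-\lambda)$, and let $s_{k+1}$ be the multiple of $w_0\mathbf 1_I$ with integral $2|t-\lambda|^2$. Since $\lambda\notin F_k$ and $\psi_{k+1}(t)=0$, we can achieve that
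\begin{gather}
\|(\psi_{k+1}-1)g\|_{w_k}<\vep_k,\qquad \|\psi_{k+1}g\|_{s_{k+1}}<\vep_k\qquad(g\in\cG_k),\label{small}\\
\int s_{k+1}\big(1+\dist(\cdot,F_k)^{-2}\big)<\vep_k^2,\qquad
\int\frac{s_{k+1}(\tau)}{|\tau-\lambda_{k+1}|^2}>1.\label{spike}
\end{gather}
This completes the induction. Put $w=w_0+\sum s_k$; then $\int w\le2$.

For $g\in\cG_k$ and $m\ge k$ we have $g_m=\psi_{k+1}\cdots\psi_mg\in\cG_m$. Consider the vectors $(g_m,\dots,g_m,0,\dots)$ in $L^2(w_k)\oplus L^2(s_{k+1})\oplus\cdots$, where the last entry $g_m$ stands in $L^2(s_m)$ (in $L^2(w_k)$ if $m=k$). By \eqref{small}, consecutive vectors differ by at most $\sqrt2\,\vep_m$. Hence the product $\Psi_k=\prod_{m>k}\psi_m$ converges in $L^2(w_0)$, and for $g\in\cG_k$
\begin{equation}
\label{psi}
\|\Psi_kg\|_w\le\|g\|_{w_k}+3\vep_k,\qquad
\|\Psi_kg-g\|_w\le\|g\|_{w-w_k}+3\vep_k.
\end{equation}
In particular, $\|\Psi_k-1\|_w\le5\vep_k$. Since $\Psi_jr_i=\Psi_k\psi_{j+1}\cdots\psi_kr_i$, the spaces $\Psi_k\cR$ increase and lie in $L^2(w)\cap H_0$. Let $H$ be the closure of their union in $L^2(w)$.

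If $\Lambda'=\emptyset$, we simply take $w=w_0$, $\Psi_k=1$ and $H=H_0$. Then $S^*|_H$ is mixing.

\subsection{Proof of Theorem \ref{main1}}
Let $U+R$ be hypercyclic. For $|\lambda|\ne1$ the operator $U+R-\lambda$ is Fredholm of index zero and has dense range, so it is invertible. Together with Theorem~\ref{mak} this proves necessity.

For sufficiency we show that $T=S^*|_H$ is a hypercyclic rank one perturbation of a unitary operator, with spectrum $\{\bar\lambda:\lambda\in K\}$ and point spectrum $\{\bar\lambda:\lambda\in F\}$. It then remains to apply this to the conjugate sets.

\smallskip
\emph{Hypercyclicity.} For $g\in\cR$ we have the identity
\begin{equation}
\label{comm}
S^{*n}(\Psi_kg)-\Psi_kS^{*n}g=\sum_{l<n}\hat g(l)\,S^{*(n-l)}(\Psi_k-1).
\end{equation}
Fix $x=\Psi_jr_i$, and for large $k$ write $x=\Psi_kr$ as above. The number $|r(0)|$ does not depend on $k$. So \eqref{comm} with $n=1$ gives $S^*x\in H$, and $H$ is invariant. If $\Lambda'\ne\emptyset$, let $a,b$ be the functions chosen for $r$ at step $k$. By \eqref{eps}, \eqref{psi} and \eqref{comm},
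$$
\Psi_ka\to x,\quad T^{n_k}(\Psi_ka)\to0,\quad\Psi_kb\to0,\quad T^{n_k}(\Psi_kb)\to x.
$$
Such $x$ span a dense subspace, so $T$ is hypercyclic by Birkhoff's theorem.

\smallskip
\emph{The unitary operator.} For $r\in\cR$ we have $\phi r\in H^2$ and $\phi\bar r\in zH^2$. Hence $1\notin H_0$, and $T$ is injective. It is isometric on the hyperplane $\{f\in H:f(0)=0\}$, so its range is closed. The range is also dense, and so $T$ is invertible. Thus $T$ maps this hyperplane isometrically onto another hyperplane. Extending this isometry to a unitary operator $U$, we get $\operatorname{rank}(T-U)=1$. In particular, $\sigma(T)\subset\T$.

\smallskip
\emph{The point spectrum.} An eigenvector with eigenvalue $\bar\lambda\in\T$ must be a multiple of $k_\lambda=(1-\bar\lambda z)^{-1}$. If $\lambda\notin F$, then $k_\lambda\notin L^2(w)$ by Lemma~\ref{weight}(b) or by \eqref{spike}. If $E_n\subset F$, then $\dist(\cdot,E_n)^{-1}\in L^2(w)$ by Lemma~\ref{weight}(a) and \eqref{spike}. For $\lambda\in\Lambda\cap E_n$ we get $k_\lambda=\lim_m\Psi_mk_\lambda\in H$ from \eqref{psi}. By dominated convergence, $k_\lambda\in H$ for all $\lambda\in E_n$.

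\smallskip
\emph{The spectrum.} For $\lambda\in\Lambda$ we have $(T-\bar\lambda)\Psi_mk_\lambda=S^*(\Psi_m-1)\to0$, while $(\Psi_mk_\lambda)(0)\to1$. Hence $\bar\lambda\in\sigma(T)$, and the same follows for all $\lambda\in K$.

Let $\lambda\in\T\setminus K$. For $r\in\cR$ and $z\in\D$,
$$
|r(z)|+|r(1/\bar z)|\le\frac{2\|r\|_{w_0}}{|\phi(z)|\sqrt{1-|z|}}.
$$
By Lemma~\ref{weight}(c), $|\phi|$ is bounded away from zero near $\lambda$. The mean value theorem over small disks now shows that $|f|\le C\|f\|_{w_0}$ on a fixed arc around $\lambda$, first for $f\in\cR$ and then for $f\in H_0$. Suppose that $f_n\in H$, $\|f_n\|_w=1$ and $(T-\bar\lambda)f_n\to0$, that is, $(1-\bar\lambda z)f_n-f_n(0)\to0$ in $L^2(w)$. A subsequence of $f_n$ converges to some $ck_\lambda$ almost everywhere, and also in $L^2(w)$ outside each neighborhood of $\lambda$. The uniform bound near $\lambda$ forces $c=0$ and then $\|f_n\|_w\to0$ along this subsequence, a contradiction. So $T-\bar\lambda$ is bounded below. Having dense range, it is invertible.
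\qed

\section{Restrictions on the unitary operator}

\subsection{Proof of Theorem \ref{main2}}
Let $T=U-\langle\cdot,v\rangle u$ be hypercyclic. Let $P$ be the orthogonal projection onto the complement of the reducing subspace of $U$ generated by $u$. Then $PT=UP$, so $\|Px\|$ is constant along orbits, and $P=0$. We may therefore assume that $U=U_{\mu_1}$, $u=1$ and
$$
Tf=\tau f-\int f\,d\nu,\qquad \nu=\bar v\mu_1.
$$
Put $K=\supp\mu_1$ and $D=1-\cC\nu$. A direct computation gives
\begin{equation}
\label{inter}
\cC((Tf)\nu)(z)=z\,\cC(f\nu)(z)+D(z)\int f\,d\nu,\qquad z\notin\supp\nu.
\end{equation}
If $D(z)=0$, then $f\mapsto\cC(f\nu)(z)$ is a nonzero functional annihilating the range of $T-z$. Hence
\begin{equation}
\label{nozero}
D(z)\ne0,\qquad z\notin\supp\nu.
\end{equation}

Define $Jf=f+\cC(f\nu)/D$, using boundary values from $\D$. By Kolmogorov's weak type inequality, $J$ is continuous from $L^2(\mu_1)$ to the space of measurable functions with convergence in measure with respect to the absolutely continuous part $\mu_{\rm ac}$ of $\mu_1$. By \eqref{inter}, $JTf=\tau Jf$. Thus $|Jf|$ is the same function for all $f$ in a dense orbit, and therefore $J=0$.

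Suppose that $\mu_{\rm ac}\ne0$, and let $f$ be the indicator of a set carrying half of $\mu_{\rm ac}$. Then the Nevanlinna class function $\cC(f\nu)/D$ equals $0$ on one set of positive length and $-1$ on another, which is impossible.
\qed

\subsection{Limits outside thin sets}
We write $f\rightsquigarrow a$ at $\tau\in\T$ if, for every $\vep>0$,
$$
\int_{\{z\in\D:\,|f(z)-a|>\vep\}}\frac{dm_2(z)}{|z-\tau|^2}<\infty,
$$
where $m_2$ is area. These limits obey the usual algebraic rules. Let $\cP\beta=\rea\cH\beta$ be the Poisson integral of a real measure $\beta$, and let $\kappa$ be a positive measure. We use three known facts.

\smallskip
(A) For $\kappa$-a.e.\ $\tau$, the ratio $\cP\beta/\cP\kappa$ tends to $\frac{d\beta}{d\kappa}(\tau)$ both nontangentially and in the minimal fine topology. These are the relative Fatou theorem and the Fatou--Na\"{\i}m--Doob theorem; see \cite{AG}.

(B) A Borel set $A\subset\D$ which is minimally thin at $\tau$ satisfies $\int_A|z-\tau|^{-2}dm_2<\infty$ (A.~Beurling \cite{Be}; see also \cite{Da}). So the limits in (A) also hold in the sense of $\rightsquigarrow$.

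(C) If $\kappa$ is singular and $g\in L^1(\kappa)$, then $\cH(g\kappa)/\cH\kappa$ has nontangential limit $g(\tau)$ for $\kappa$-a.e.\ $\tau$ (A.~Poltoratski \cite{Po}).

\begin{lemma}
\label{fine}
If $\kappa$ is singular, $g\in L^\infty(\kappa)$ and $c\in\C$, then $(c+\cH(g\kappa))/\cH\kappa\rightsquigarrow g(\tau)$ at $\kappa$-a.e.\ $\tau$.
\end{lemma}

\begin{proof}
By (A) and (B), $|\cH\kappa|^{-1}\le1/\cP\kappa\rightsquigarrow0$. So we may take $c=0$ and $g$ real. Put $\Phi=\cH(g\kappa)/\cH\kappa$. Expanding the square shows that
$$
V(z):=\int|g(t)-\Phi(z)|^2\frac{1-|z|^2}{|t-z|^2}\,d\kappa(t)
=\rea\big(\cH(g^2\kappa)-\Phi\,\cH(g\kappa)\big)(z).
$$
Thus $V$ is a nonnegative harmonic function (compare \cite{JL}). By (A) and (C), $V/\cP\kappa\to0$ nontangentially $\kappa$-a.e. Applying (A) and (B) to the representing measure of $V$, we get $V/\cP\kappa\rightsquigarrow0$ $\kappa$-a.e. Finally, $|\Phi-\cP(g\kappa)/\cP\kappa|^2\le V/\cP\kappa$ by the Cauchy--Schwarz inequality.
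\end{proof}

\subsection{Proof of the implication (i)$\Rightarrow$(iii) in Theorem \ref{main3}}
We keep the notation of the proof of Theorem~\ref{main2}. The measure $\mu$ is equivalent to $\mu_1$, and so it is singular.

First, $\supp\nu=K$. Otherwise there is a closed arc $I$, disjoint from $\supp\nu$, with $\mu_1(I)>0$. By \eqref{nozero}, the formula for $J$ defines a bounded operator into $L^2(\mu_1|_I)$ with $JT=\tau J$. As before $J=0$, although $J\mathbf 1_I=\mathbf 1_I$.

It remains to prove that $|\nu|$-a.e.\ point lies in $\mathcal E(\mu)$. Let $\kappa=\mu+|\nu|$, which is equivalent to $\mu$. Since $D=\mathrm{const}-\frac12\cH(\bar\tau\nu)$, Lemma~\ref{fine} shows that at $|\nu|$-a.e.\ $\tau$
\begin{equation}
\label{ab}
D/\cH\kappa\rightsquigarrow a\ne0,\qquad \cH\mu/\cH\kappa\rightsquigarrow b\ne0.
\end{equation}
Fix such a $\tau\in K$, put $d_j=\dist(\zeta_j,K)$, and suppose that $\sum d_j^2|\tau-\zeta_j|^{-2}=\infty$.

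The disks $\{|z-\zeta_j|<d_j/2\}$ are disjoint, and on each of them $|z-\tau|$ is comparable to $|\zeta_j-\tau|$. Use the variable $s$ given by $z=\zeta_j(1+d_js)$, $|s|<1/2$. The divergence of the series implies that, along a subsequence of indices $j$, the two ratios in \eqref{ab} tend to $a$ and $b$ in area measure on the half-disk $\rea s<0$. Put
$$
N_j=|\cH\kappa(\zeta_j)|+d_j|(\cH\kappa)'(\zeta_j)|,
$$
and note that $|(\cH\kappa)'(\zeta_j)|=2\int|t-\zeta_j|^{-2}d\kappa(t)$. Hence the functions $\cH\kappa/N_j$, $D/N_j$ and $\cH\mu/N_j$ have uniformly bounded $s$-derivatives in $|s|<1/2$, and the first of them is uniformly bounded. Along a further subsequence they therefore converge locally uniformly to $f$, $af$ and $bf$, where $|f(0)|+|f'(0)|=1$. Since $\cH\mu(\zeta_j)=0$, we have $f(0)=0$. By Hurwitz's theorem $D$ has a zero in one of our disks. This contradicts \eqref{nozero}.
\qed

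\section{Measures which imitate point masses}

In this section and the next one, $K=\supp\mu$ is perfect and condition (iii) of Theorem~\ref{main3} holds. Let $K_0$ be the set of points of $K$ which are not atoms of $\mu$. It is dense in $K$.

Grivaux \cite{Gr} builds her operator by adding one atom at a time to the spectral measure. Our measure is prescribed and may have no atoms. The following proposition supplies a substitute.

\begin{proposition}
\label{atom}
For every open arc $I$ meeting $K$ there is a complex measure $\omega$ with $Z=\supp\omega\subset I$, $\omega(\T)=1$ and $\|\omega\|\le2$, such that $\omega$ and $c=-\cC\omega$ have the following properties\textup:

{\rm (a)} $|\omega|$ is equivalent to $\mu|_Z$\textup;

{\rm (b)} all zeros of $c$ in $\C\setminus Z$ lie in $K_0\cap I$\textup;

{\rm (c)} there are rational functions $t_n$ without poles on $Z$ such that $\int|t_n|\,d|\omega|\to0$, while the functions $t_nc$ are analytic in $\widehat\C\setminus Z$, equal $1$ at infinity and tend to $1$ locally uniformly.
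\end{proposition}

\subsection{Passage to the real line}
Let $p\in\T\setminus K$ be a zero of $\cH\mu$. If there is none, let $p\in\T$ be arbitrary. Let $\gamma$ be a M\"obius map of $\D$ onto the upper half-plane with $\gamma(p)=\infty$. Until the last paragraph of this section, $K$, $K_0$ and $\mu$ denote the corresponding images on $\R$, and \emph{gaps} are the components of $\R\setminus K$. The function $M=i(\cH\mu)\circ\gamma^{-1}$ has positive imaginary part in the upper half-plane, and its representing measure is equivalent to $\mu$.

Let $\xi:\R\to\{0,1\}$ be measurable, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Let $\Sigma(\xi)$ be the set of points near which $\xi$ is not a.e.\ constant. For any large $\beta$ put
$$
m_\xi(z)=\frac1{\beta-z}\exp\int_{-\infty}^\beta\frac{\xi(t)\,dt}{t-z}.
$$
We recall the standard properties of this exponential representation \cite{AD}. We have
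\begin{equation}
\label{rep}
m_\xi=\cC Q_\xi,\qquad -1/m_\xi=z-b+\cC\rho_\xi,
\end{equation}
where $Q_\xi$ is a probability measure with mean $b$, and $\rho_\xi$ is a positive measure whose mass is the variance of $Q_\xi$. These measures are singular, mutually singular and supported in $\Sigma(\xi)$. Isolated upward jumps of $\xi$ are poles of $m_\xi$. Off $\supp Q_\xi$ the function $\xi$ has only isolated downward jumps, which are the zeros of $m_\xi$. Every compactly supported singular probability measure $Q$ arises in this way, with $\xi=\mathbf 1_{\{\cC Q<0\}}$. The formula for $m_\xi$ also gives two more properties.

\smallskip
\emph{Continuity.} As long as $\Sigma(\xi)$ stays in a bounded interval, $L^1$-convergence of $\xi$ implies weak convergence of $Q_\xi$ and $\rho_\xi$.

\emph{Locality.} If $\xi=\eta$ on an open set $O$, then $m_\eta/m_\xi=\exp\int\frac{\eta(t)-\xi(t)}{t-z}\,dt$ is analytic and positive on $O$, and $Q_\eta=(m_\eta/m_\xi)Q_\xi$ there.

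\smallskip
We call $\xi$ \emph{admissible} if it is constant on each gap. We write $Q_\xi=q_\xi\mu+s_\xi$, where $s_\xi\perp\mu$.

The first lemma is the only place where $\mathcal E(\mu)$ is used. Its proof follows the classical arguments of Kakutani and Zygmund for product measures and Riesz products.

\begin{lemma}
\label{riesz}
If an open interval $I$ meets $K$, then $\int_Iq_\xi\,d\mu>0$ for some admissible $\xi$.
\end{lemma}

\begin{proof}
If $\mu$ has an atom $a\in I$, take $\xi=\mathbf 1_{(a,\infty)}$. So assume that $I$ contains no atoms.

Suppose that $\cH\mu$ has no zeros. Choose $\alpha<\beta$ in $K\cap I$ with $\mu((\alpha,\beta))>0$. Let $\xi$ equal $\mathbf 1_{\{M<0\}}$ on $(\alpha,\beta)$, $0$ to the left and $1$ to the right. Then $\xi$ is admissible. By the exponential representation of $M$, the ratio $m_\xi/M$ is analytic and positive on $(\alpha,\beta)$, so $Q_\xi$ is equivalent to $\mu$ there.

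Otherwise $K$ is compact and $M(\infty)=0$. For this proof we may replace $\mu$ by an equivalent probability measure, and $M$ by a multiple, so that $M=\cC\mu$. Let $x_j$ be the zeros of $M$ in the gaps, and let $y_j$ be a point of $K$ nearest to $x_j$. Put
$$
X_j(x)=\frac{x_j-y_j}{x-x_j},\qquad B_n^\pm=\prod_{j\le n}(1\pm X_j).
$$
We have $|X_j|\le1$ on $K$. Since $\gamma$ is bi-Lipschitz away from $p$, condition (iii) gives a set $A\subset I$ with $\mu(A)>0$ on which $\sum X_j^2<\infty$. Removing a countable set, we may assume that $\prod(1-X_j^2)>0$ on $A$.

The function $B_n^\pm-1$ is a linear combination of the fractions $(x-x_j)^{-1}$, and $M(x_j)=0$. Hence $B_n^\pm\mu$ are probability measures and $\cC(B_n^+\mu)=B_n^+M$. The factor $1+X_j=(x-y_j)/(x-x_j)$ changes the sign of $M$ exactly between $x_j$ and $y_j$. So the functions $\mathbf 1_{\{B_n^+M<0\}}$ converge in $L^1$ to an admissible $\xi$, and $B_n^+\mu\to Q_\xi$ weakly. For every compact $Y\subset A$, the Cauchy--Schwarz inequality gives
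$$
Q_\xi(Y)\ge\limsup_n\int_YB_n^+\,d\mu\int B_n^-\,d\mu
\ge\bigg(\int_Y\prod_j(1-X_j^2)^{1/2}d\mu\bigg)^2.
$$
Thus $\mu|_A\ll Q_\xi$, which proves the lemma.
\end{proof}

To localize this measure we use S.~Kerov's random interval shrinkage, also known as the hook walk \cite{Ke,Ro}.

\begin{lemma}
\label{kerov}
If an open interval $I$ meets $K$, then there is an admissible $\xi$ with $\Sigma(\xi)\subset I$ and $\|s_\xi\|<1/2$.
\end{lemma}

\begin{proof}
Start with $\xi$ from Lemma~\ref{riesz}. For $J=[\alpha,\beta]$ let $\xi_J$ equal $\xi$ on $J$, $0$ to the left and $1$ to the right. Denote the corresponding function and measure by $m_J$ and $Q_J$. The $t$-derivatives of $(t-z)m_{[t,\beta]}(z)$ and $(t-z)m_{[\alpha,t]}(z)$ are $(1-\xi(t))m_{[t,\beta]}(z)$ and $\xi(t)m_{[\alpha,t]}(z)$. Integrating and adding, we get
\begin{equation}
\label{mart}
Q_{[\alpha,\beta]}=\frac1{\beta-\alpha}\int_\alpha^\beta
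\Big((1-\xi(t))Q_{[t,\beta]}+\xi(t)Q_{[\alpha,t]}\Big)dt.
\end{equation}

Let $J_0$ be a large interval, so that $\xi_{J_0}=\xi$. Given $J_n=[\alpha,\beta]$, choose $t\in J_n$ uniformly at random. Put $J_{n+1}=[t,\beta]$ if $\xi(t)=0$, and $J_{n+1}=[\alpha,t]$ if $\xi(t)=1$. Then $\xi=0$ at the left end of $J_n$ and $\xi=1$ at the right end, so all $\xi_{J_n}$ are admissible. Almost surely $J_n$ shrinks to a point $X$. By \eqref{mart}, $Q_{J_n}$ is a martingale, and it tends weakly to $\delta_X$. Hence it is the conditional law of $X$ given $J_0,\dots,J_n$.

Take a Borel set $A\subset I\cap\supp Q_\xi$ of zero length such that $Q_\xi(A)>0$ and $s_\xi(A)=0$. By L\'evy's zero-one law, $Q_{J_n}(A)\to\mathbf 1_A(X)$ almost surely. Also, almost surely no $J_n$ has an endpoint in $A$. So some $J=J_n$ lies in $I$, has no endpoint in $A$, and satisfies $Q_J(A)>1/2$. By locality $Q_J|_A\ll\mu$, and $\xi_J$ is the required function.
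\end{proof}

The next lemma halves the singular part. At the same time it moves the mass of $\rho_\xi$ to isolated zeros in $K_0$. Call $(\xi,W)$ a \emph{good pair} if $\xi$ is admissible, $W$ is a bounded open neighborhood of $\supp Q_\xi$, and all zeros of $m_\xi$ outside $W$ lie in $K_0$.

\begin{lemma}
\label{surgery}
For every good pair $(\xi,W)$ and every $\vep>0$ there is a good pair $(\xi',W')$ such that $\overline{W'}\subset W$, $\xi'=\xi$ off $W$, $\|s_{\xi'}\|<\frac12\|s_\xi\|+\vep$, and each of the numbers
$$
\|\xi'-\xi\|_{L^1},\quad\int(q_\xi-q_{\xi'})_+\,d\mu,\quad
\rho_{\xi'}(\overline{W'}),\quad\mu(\overline{W'}\cap\{q_{\xi'}=0\})
$$
is less than $\vep$.
\end{lemma}

\begin{proof}
Let $\delta=\min(\vep,1)/4$. Choose a compact set $Y\subset W\cap\{q_\xi>0\}$ such that $s_\xi(Y)=\rho_\xi(Y)=0$ and $Q_\xi(Y)>1-\|s_\xi\|-\delta$. Choose a finite union of open intervals $O\supset Y$ such that $\overline O\subset W$ and
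$$
(Q_\xi+\mu)(\overline O\setminus Y)+\rho_\xi(\overline O)<\delta.
$$

The function $\xi$ can be approximated in $L^1$ by $\{0,1\}$-valued step functions $\theta$ which have all their jumps in $K_0$ and equal $\xi$ outside a compact subset of $W$. To see this, cover $\supp Q_\xi$ by the interiors of finitely many disjoint closed intervals $L\subset W$. Outside them $\xi$ is already a step function. On the convex hull of each $L\cap K$, average $\xi$ over a finite partition with endpoints in $K$ and round the result to $0$ or $1$. As the partitions are refined these functions converge to $\xi$, because $\xi$ is constant on gaps. Finally, move every jump located at an atom of $\mu$ (such a jump lies in $W$) to a nearby point of $K_0$.

Let $\eta=\xi$ on $O$ and $\eta=\theta$ off $O$. If $\theta$ is close enough to $\xi$, they coincide on the gaps which contain endpoints of $O$. Then $\eta$ is admissible. By locality and continuity we may also assume that $m_\eta/m_\xi>1-\delta$ on $Y$ and
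$$
Q_\eta(Y)>1-\|s_\xi\|-\delta,\qquad Q_\eta(\overline O\setminus Y)<\delta,\qquad\rho_\eta(\overline O)<\delta.
$$
Off $\overline O$, the measure $Q_\eta$ consists of finitely many atoms $a_i\in K_0\cap W$, of total mass less than $\|s_\xi\|+\delta$.

Take short intervals $I_i$ around $a_i$, and let $\xi_i$ be given by Lemma~\ref{kerov} for $I_i$. The function $\xi'=\eta+\sum_i(\xi_i-\mathbf 1_{(a_i,\infty)})$ is admissible, and
$$
m_{\xi'}(z)=m_\eta(z)\prod_i(a_i-z)m_{\xi_i}(z).
$$
As the intervals $I_i$ shrink, locality gives $Q_{\xi'}=(1+o(1))Q_\eta$ on $\overline O$ and $Q_{\xi'}=(Q_\eta(\{a_i\})+o(1))Q_{\xi_i}$ on $I_i$. The measure $Q_{\xi'}$ is supported in $C=\overline O\cup\bigcup\overline{I_i}$. So for short $I_i$ we have
$$
\|s_{\xi'}\|<\delta+\tfrac12(\|s_\xi\|+\delta),\qquad q_{\xi'}\ge(1-\delta)q_\xi\ \text{ on }Y.
$$
Moreover, $\rho_\eta$ vanishes near the points $a_i$, and these points are not atoms of $\mu$. Hence $\rho_{\xi'}(C)<\delta$ and $\mu(C\setminus Y)<\delta$ for short $I_i$. The zeros of $m_{\xi'}$ off $C$ are jumps of $\theta$, so they lie in $K_0$. It remains to take for $W'$ a small neighborhood of $C$.
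\end{proof}

\subsection{Proof of Proposition \ref{atom}}
We may assume that the arc $I$ is very short and lies at a fixed positive distance from $p$. Let $W_0=\gamma(I)$, and let $\xi_0$ be given by Lemma~\ref{kerov} for $W_0$. Apply Lemma~\ref{surgery} repeatedly, with numbers $\vep_n\le2^{-n}$, to get good pairs $(\xi_n,W_n)$. Write $q_n=q_{\xi_n}$.

The functions $\xi_n$ converge in $L^1$ to an admissible $\xi$, and $\|s_{\xi_n}\|\to0$. Since $\sum\int(q_n-q_{n+1})_+d\mu<\infty$ and $\int q_n\,d\mu\le1$, the densities $q_n$ converge in $L^1(\mu)$. Hence $Q=Q_\xi$ equals $q\mu$ with $q=\lim q_n$, and it is supported in $Z'=\bigcap\overline{W_n}$.

The quantities $\rho_\eta(\overline{W_n})$ and $\mu(\overline{W_n}\cap\{h=0\})$ are upper semicontinuous under $L^1$-convergence of $\eta$ and $L^1(\mu)$-convergence of $h$, respectively. So, if the $\vep_n$ are chosen successively to decrease fast enough, then
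$$
\rho_\xi(\overline{W_n})<\vep_n,\qquad\mu(\overline{W_n}\cap\{q=0\})<\vep_n\qquad(n\ge1).
$$
Thus $Q$ is equivalent to $\mu|_{\supp Q}$, and $\rho_\xi(Z')=0$. It follows that $\rho_\xi=\sum\rho_j\delta_{\lambda_j}$, where $\lambda_j$ are the zeros of $m_\xi$ off $\supp Q$ and $\rho_j=1/m_\xi'(\lambda_j)$. Each $\lambda_j$ lies outside some $\overline{W_n}$, where $\xi=\xi_n$. So $\lambda_j\in K_0$. All $\lambda_j$ lie in the convex hull of $\supp Q$, hence in $W_0$.

The functions $\sqrt{\rho_j}/(x-\lambda_j)$ are orthonormal in $L^2(Q)$, and their inner products with $x-b$ are $\sqrt{\rho_j}$. Since $\sum\rho_j=\|x-b\|^2_{L^2(Q)}$, the functions
$$
h_n(x)=x-b-\sum_{j\le n}\frac{\rho_j}{x-\lambda_j}
$$
tend to zero in $L^2(Q)$. By \eqref{rep}, the functions $-h_nm_\xi$ are analytic in $\widehat\C\setminus\supp Q$ and tend to $1$ locally uniformly there.

We return to the circle. Let $\widetilde Q$ be the pullback of $Q$ by $\gamma$, and let $\omega$ be the multiple of $(\tau-p)\widetilde Q$ with $\omega(\T)=1$. As $I$ is short, $\|\omega\|\le2$. The function $(\gamma(\tau)-\gamma(z))^{-1}$ is a constant multiple of $(\tau-p)(z-p)/(z-\tau)$. Hence $m_\xi(\gamma(z))=C(z-p)c(z)$ with a constant $C\ne0$. This gives (a) and (b). For (c), take $t_n=-C(z-p)h_n(\gamma(z))$, divided by the value of $-h_nm_\xi$ at $\gamma(\infty)$.
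\qed

\section{Construction of a perturbation of a given unitary operator}

We look for a measure $\nu\ll\mu$ such that $D=1-\cC\nu$ has many zeros of infinite order on $K$. They will give Jordan chains. Completeness of the chains will follow once the constant $1$ is approximated by rational functions which vanish at infinity and have poles at these zeros. Proposition~\ref{atom}(c) takes care of the approximation on the support of $\nu$. The next lemma deals with the rest of $\mu$.

\subsection{Large rational functions with small residues}
For an open set $\Omega\subset\T$, let $\cB(\Omega)$ consist of the finite products $B=\prod(z-b_i)/(z-a_i)$, where all $a_i,b_i$ are distinct points of $K_0\cap\Omega$. Put $\|B\|_*=\sum|\Res_{a_i}B|$, so that $|B(z)-1|\le\|B\|_*/\dist(z,\{a_i\})$. If the zeros and poles of $B'$ lie in a compact set $Y$ which is free of zeros and poles of $B$, then
\begin{equation}
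\label{prod}
\|BB'\|_*\le\|B\|_*+C(B,Y)\|B'\|_*.
\end{equation}

\begin{lemma}
\label{bulk}
For any open $\Omega\subset\T$ and any $A,\eta,\delta>0$ there is $B\in\cB(\Omega)$ with $\|B\|_*<\eta$ and $\mu(\Omega\cap\{|B|\le A\})<\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first find $B\in\cB(\Omega)$ with $\|B\|_*<\eta$ and
$$
\mu(\Omega\cap\{|B|>A\})\ge\mu(\Omega)/512.
$$
If atoms carry more than half of $\mu(\Omega)$, select finitely many atoms $x_i$ which carry at least half. Take $b_i$ close to $x_i$, and then $a_i$ much closer to $x_i$.

Otherwise, assuming $\mu(\Omega)>0$, let $\mu_c$ be the continuous part of $\mu|_\Omega$, normalized to have mass one. Given a finite set, we can find finitely many disjoint arcs $I_i\subset\Omega$ at a fixed positive distance from it, with $\mu_c(I_i)>0$, with $\sum\mu_c(I_i)\ge1/2$, and with arbitrarily small total length. This is possible because $\mu_c$ is continuous and singular. In each $I_i$ choose two independent random points with law proportional to $\mu_c|_{I_i}$, and call them $a_i,b_i$ in counterclockwise order. Form $B$ by keeping each factor $(z-b_i)/(z-a_i)$ independently with probability $1/2$.

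Let $\ell$ be the total arc length of the retained arcs $(a_i,b_i)$. The argument of $e^{-i\ell/2}B$ in $\D$ is $\pi$ times the harmonic measure of their union, and $B(0)=e^{i\ell}$. By the Herglotz representation, $\|B\|_*=2\sin(\ell/2)$. The same holds for $1/B$.

Among any three distinct points of a short arc there is one whose distances to the other two have ratio at least $3/2$. By symmetry, a third independent random point $x\in I_i$ is such a point with probability at least $1/3$. In that event, whatever the other factors are, one of the two decisions about the $i$th factor gives $|\log|B(x)||\ge\frac12\log\frac32>\frac15$. Hence, for some outcome, $B\in\cB(\Omega)$ and $\mu_c\{|\log|B||>1/5\}\ge1/12$.

Choose $B_1,\dots,B_N$ successively in this way. By \eqref{prod} we can arrange that all the products $\prod B_n^{\pm1}$ lie in $\cB(\Omega)$ and have $\|\cdot\|_*<\eta$. On a set of $\mu_c$-measure at least $1/24$, at least $N/24$ of the numbers $|\log|B_n(x)||$ exceed $1/5$. For such $x$ and independent random signs, the Paley--Zygmund inequality shows that $\sum\pm\log|B_n(x)|\ge\frac1{10}\sqrt{N/24}$ with probability at least $3/32$. So for some choice of signs this holds on a set of $\mu_c$-measure at least $1/256$. Taking $N$ large finishes Step~1.

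\smallskip
\emph{Step 2.} Let $\alpha$ be the supremum of $\mu(\Omega\cap\{|B|>A\})$ over all $B\in\cB(\Omega)$ with $\|B\|_*<\eta$. Fix such a $B$. Take compact sets $Y_1\subset\Omega\cap\{|B|>A\}$ and $Y_2\subset\Omega\cap\{0<|B|\le A\}$. Let $\Omega'\subset\Omega$ be a neighborhood of $Y_2$ whose closure misses $Y_1$ and the zeros and poles of $B$. By Step~1 and \eqref{prod}, there is $B'\in\cB(\Omega')$ such that $\|BB'\|_*<\eta$ and $|BB'|>A$ both on $Y_1$ and on a subset of $\Omega'$ of measure at least $\mu(Y_2)/512$. Thus $\alpha\ge\mu(Y_1)+\mu(Y_2)/512$. Passing to the limit gives $\alpha\ge\alpha+(\mu(\Omega)-\alpha)/512$, that is, $\alpha=\mu(\Omega)$.
\end{proof}

\subsection{A class of perturbation determinants}
Let $\cD$ be the class of functions $D=1-\cC\nu$ with the following properties, where $Z=\supp\nu$:

\smallskip
(D1) $|\nu|$ is equivalent to $\mu|_Z$;

(D2) all zeros of $D$ off $Z$ lie in $K_0$;

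(D3) there are functions $r_n$ subordinate to $D$ such that $r_n(\infty)=1$, $\int|r_n|\,d|\nu|\to0$, and $r_nD\to1$ locally uniformly in $\widehat\C\setminus Z$.

\smallskip\noindent
Here $f$ is called \emph{subordinate} to $D$ if $f$ is rational, $f$ has no poles on $Z$, and $fD$ is analytic in $\widehat\C\setminus Z$.

Clearly $1\in\cD$. If $\omega$ and $c$ are as in Proposition~\ref{atom} and $b\in K_0\setminus I$, then $(z-b)c\in\cD$, with $\nu=(\tau-b)\omega$ and $r_n=t_n/(z-b)$. Further, let $D_1,D_2\in\cD$ have disjoint sets $Z_1,Z_2$, with $D_1\ne0$ on $Z_2$ and $D_2\ne0$ on $Z_1$. Then $D_1D_2\in\cD$. Indeed, its measure is $D_2\nu_1+D_1\nu_2$, and the products of the two sequences from (D3) satisfy (D3).

\begin{lemma}
\label{step}
Let $D=1-\cC\nu\in\cD$, let $\cF$ be a finite set of functions subordinate to $D$, and let $\vep>0$. There is $\widetilde D=1-\cC\tilde\nu\in\cD$ such that every $f\in\cF$ is subordinate to $\widetilde D$ and satisfies $\int|f|\,d|\tilde\nu-\nu|<\vep$. In addition, either one of the following can be achieved\textup:

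{\rm (a)} for a given function $(z-\lambda)^{-l}\in\cF$, $l\ge1$, the function $(z-\lambda)^{-l-1}$ is subordinate to $\widetilde D$\textup;

{\rm (b)} some $r$ subordinate to $\widetilde D$ satisfies $r(\infty)=1$, $\int|r|\,d|\tilde\nu|<\vep$ and $\mu\{|r|>\vep\}<\vep$.
\end{lemma}

\begin{proof}
Let $B=\prod(z-b_i)/(z-a_i)\in\cB(\T\setminus Z)$, where $D(a_i)\ne0$ for all $i$. Apply Proposition~\ref{atom} to short arcs around the points $a_i$ to get $\omega_i$ and $c_i$, and put
$$
\widetilde D(z)=D(z)\prod_i(z-b_i)c_i(z).
$$
By the remarks above, $\widetilde D\in\cD$ and the functions in $\cF$ remain subordinate. As the arcs shrink, $c_i\to(z-a_i)^{-1}$ locally uniformly off $a_i$. So for every rational $f$ without poles on $Z\cup\{a_i\}$,
\begin{equation}
\label{change}
\int|f|\,d|\tilde\nu-\nu|\le\int|f|\,|B-1|\,d|\nu|
+2\sum_i|f(a_i)D(a_i)\Res_{a_i}B|+o(1).
\end{equation}

For (a), take $B=(z-\lambda)/(z-a)$ with $a\in K_0$ close to $\lambda$. For $f\in\cF$ the function $fD$ is bounded near $\lambda$, so the right-hand side of \eqref{change} is small.

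For (b), use (D1) and (D3) to find a subordinate $r_0$ with
$$
r_0(\infty)=1,\qquad\int|r_0|\,d|\nu|<\vep/4,\qquad\mu(Z\cap\{|r_0|>\vep/2\})<\vep/3.
$$
The zeros of $D$ off $Z$ are isolated, and they form a $\mu$-null set by (D2). So there is an open set $\Omega\subset\T$, whose closure misses $Z$ and these zeros, with $\mu(\T\setminus(Z\cup\Omega))<\vep/3$. The function $r_0$ is bounded on $\Omega$. By Lemma~\ref{bulk} there is $B\in\cB(\Omega)$, with $\|B\|_*$ as small as we like, such that $r=r_0/B$ satisfies $\mu(\Omega\cap\{|r|>\vep\})<\vep/3$.

If $\|B\|_*$ is small, then the right-hand side of \eqref{change} is small for $f\in\cF$, and $|B-1|<1/2$ on $Z$. Hence $\mu\{|r|>\vep\}<\vep$. The function $r$ is subordinate to $\widetilde D$ and vanishes at the points $a_i$. So \eqref{change} with $f=r$ gives $\int|r|\,d|\tilde\nu|\le3\int|r_0|\,d|\nu|+o(1)<\vep$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main3}}
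Since (ii) implies (i), it remains to prove that (iii) implies (ii). Fix $\delta>0$. Start with $D_0=1$ and $\cF_0=\{1\}$. At step $k$ apply Lemma~\ref{step} with $\vep=2^{-k}\delta$ to get $D_k=1-\cC\nu_k$, and form $\cF_k$ by adding the new subordinate function to $\cF_{k-1}$. At odd steps we use (b) and call the new function $r_k$. Let $\Lambda\subset K_0$ be the set of poles of all the $r_k$. At even steps we use (a), in such an order that every function $(z-\lambda)^{-l}$, $\lambda\in\Lambda$, $l\ge1$, enters some $\cF_k$. (The function $(z-\lambda)^{-1}$ is subordinate as soon as $\lambda$ appears as a pole, and we add it at that moment.)

The measures $\nu_k$ converge in norm to a measure $\nu=h\mu$, and $f\nu_k\to f\nu$ in norm for every $f\in\bigcup\cF_k$. We have $\|\nu\|\le\delta$ and $\sum\int|r_k|\,d|\nu|\le2\delta$. For $\lambda\in\Lambda$ the order of the zero of $D_k$ at $\lambda$ tends to infinity. Therefore
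\begin{equation}
\label{mom}
\int\frac{d\nu(\tau)}{\tau-\lambda}=1,\qquad
\int\frac{d\nu(\tau)}{(\tau-\lambda)^l}=0\qquad(\lambda\in\Lambda,\ l\ge2).
\end{equation}
By the Borel--Cantelli lemma, $\sum|r_k|<\infty$ $\mu$-a.e. Since $\mu(\Lambda)=0$, we can choose $c_{\lambda,l}>0$ so small that
$$
G=1+\sum_k|r_k|+\sum_{\lambda,l}c_{\lambda,l}|\tau-\lambda|^{-l}
$$
is finite $\mu$-a.e.\ and $\int G\,d|\nu|\le4\delta$. Put $u=(|h|/G)^{1/2}$ where $h\ne0$, $u=\delta/G$ where $h=0$, and $v=h/u$. Then $u>0$ $\mu$-a.e., and
$$
\|uG\|^2_{L^2(\mu)}\le4\delta+\delta^2\|\mu\|,\qquad\|v\|^2_{L^2(\mu)}\le4\delta.
$$
So the operator
$$
Tf=\tau f-u\int fv\,d\mu
$$
differs from $U_\mu$ by a rank one operator whose norm tends to zero with $\delta$.

The vectors $e_{\lambda,l}=u(\tau-\lambda)^{-l}$, $l\ge1$, belong to $L^2(\mu)$, and by \eqref{mom} they form Jordan chains of $T$. Their closed span $N$ is $T$-invariant and contains $u(1-r_k)$. By dominated convergence $ur_k\to0$, so $u\in N$. Hence $N$ is invariant under $U_\mu$ and contains $up$ for every polynomial $p$. The measure $u^2\mu$ is singular, so polynomials are dense in $L^2(u^2\mu)$ by Szeg\H o's theorem. Thus $N=L^2(\mu)$, and $T$ is mixing by Lemma~\ref{jordan}.
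\qed

\subsection{Proof of Corollary \ref{cor} and an open question}
Since $\sum\dist(\zeta_j,K)^2<\infty$, the interior of $K$ is contained in $\mathcal E(\mu)$. This settles the first case. If the atoms are dense in $K$, then Lemma~\ref{riesz} holds by the first sentence of its proof. No other use of $\mathcal E(\mu)$ was made in proving (ii), so the second case follows.

Let $\mu_0$ be the Cantor measure on $[0,1]$, let $\mu$ be its image on $\T$, and let $\alpha=\log2/\log3$. Then $\cH\mu(e^{i\theta})=i\int\cot\frac{\theta-x}2\,d\mu_0(x)$. Consider a complementary interval $(a,a+\ell)$ of the Cantor set and the point $\theta=a+\delta\ell$, where $\delta<1/2$. The points $x\le a$ contribute at least $c(\delta\ell)^{\alpha-1}$ to the integral, and the points $x\ge a+\ell$ contribute at least $-C\ell^{\alpha-1}$. So for a small absolute constant $\delta$ the integral is positive at $a+\delta\ell$. Likewise it is negative at $a+(1-\delta)\ell$. The corresponding arc therefore contains a zero of $\cH\mu$ whose distance from $K$ is comparable to $\ell$. Every point of the Cantor set lies within $3^{-n}$ of a complementary interval of length $3^{-n}$, for every $n\ge1$. Hence $\mathcal E(\mu)=\emptyset$.
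\qed

\medskip
We have not described the unitary operators with isolated eigenvalues which have a hypercyclic rank one perturbation. Theorem~\ref{main2} applies to them, and Theorem~\ref{main1} with $K=\{1\}$ shows that they exist. In this case the perturbation must remove all isolated eigenvalues from the spectrum. For selfadjoint operators with discrete spectrum, such removability is governed by entire functions of Krein's class \cite{BY}. It would be interesting to know what must be added to that condition to obtain hypercyclicity.

\begin{thebibliography}{99}

\bibitem{AG} D.H.~Armitage, S.J.~Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{AD} N.~Aronszajn, W.F.~Donoghue, On exponential representations of analytic functions in the upper half-plane with positive imaginary part, \emph{J. Analyse Math.} 5 (1956/57), 321--388.

\bibitem{BKL} A.~Baranov, V.~Kapustin, A.~Lishanskii, On hypercyclic rank one perturbations of unitary operators, arXiv:1711.09479; \emph{Math. Nachr.} 292 (2019).

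\bibitem{BL} A.~Baranov, A.~Lishanskii, On S.~Grivaux' example of a hypercyclic rank one perturbation of a unitary operator, \emph{Arch. Math.} 104 (2015), 223--235.

\bibitem{BY} A.~Baranov, D.~Yakubovich, One-dimensional perturbations of unbounded selfadjoint operators with empty spectrum, \emph{J. Math. Anal. Appl.} 424 (2015), 1404--1424.

\bibitem{BM} F.~Bayart, \'E.~Matheron, \emph{Dynamics of Linear Operators}, Cambridge University Press, 2009.

\bibitem{Be} A.~Beurling, A minimum principle for positive harmonic functions, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 372 (1965).

\bibitem{CS} K.C.~Chan, J.H.~Shapiro, The cyclic behavior of translation operators on Hilbert spaces of entire functions, \emph{Indiana Univ. Math. J.} 40 (1991), 1421--1449.

\bibitem{Da} B.~Dahlberg, A minimum principle for positive harmonic functions, \emph{Proc. London Math. Soc.} (3) 33 (1976), 238--250.

\bibitem{Gr} S.~Grivaux, A hypercyclic rank one perturbation of a unitary operator, \emph{Math. Nachr.} 285 (2012), 533--544.

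\bibitem{JL} V.~Jak\v si\'c, Y.~Last, A new proof of Poltoratskii's theorem, \emph{J. Funct. Anal.} 215 (2004), 103--110.

\bibitem{Ke} S.V.~Kerov, Transition probabilities for continual Young diagrams and the Markov moment problem, \emph{Funct. Anal. Appl.} 27 (1993), 104--117.

\bibitem{Ma} N.G.~Makarov, Point unitary spectrum of almost unitary operators, \emph{Zap. Nauchn. Sem. LOMI} 126 (1983), 143--149.

\bibitem{Po} A.G.~Poltoratski, Boundary behavior of pseudocontinuable functions, \emph{St. Petersburg Math. J.} 5 (1994), 389--406.

\bibitem{Ro} D.~Romik, Explicit formulas for hook walks on continual Young diagrams, arXiv:math/0303376.

\bibitem{Sh} S.~Shkarin, A hypercyclic finite rank perturbation of a unitary operator, \emph{Math. Ann.} 348 (2010), 379--393.

\end{thebibliography}

\end{document}
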